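\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\textup{d}}
\newcommand{\ddt}{\frac{\textup{d}}{\textup{d}t}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{assumption*}{Assumptions on the medium}
\numberwithin{equation}{section}

\title[Implosion and rebound for the JMGT equation]{Implosion and rebound for the Jordan--Moore--Gibson--Thompson wave equation in hereditary fluids}
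\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct solutions of the Jordan--Moore--Gibson--Thompson equation with memory in $\R^n$, $n\geq3$, that start from smooth compactly supported data and implode: the pressure blows up self-similarly at one point while the energy stays bounded. We determine all radial implosion profiles. They are rational functions, and they exist exactly when the medium parameters satisfy an explicit inequality. Each profile is attained on a set of data of finite codimension, without symmetry assumptions. In three dimensions, we continue the solutions with the principal profile past the blow-up time. The pressure is then singular at a single point of space-time, whereas the velocity retains a discontinuity at the focus, which we compute.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the singularities of a third-order in time integro-differential equation of nonlinear acoustics. In applications of high-intensity ultrasound the waves are focused on purpose, so it matters what the models predict at large amplitudes. We study the equation
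\begin{equation}\label{JMGT}
\tau\psi_{ttt}+\alpha\psi_{tt}-c^2\Delta\psi-b\Delta\psi_t+\int_0^tg(s)\Delta\psi(t-s)\dd s=\left(k\psi_t^2+\ell|\nabla\psi|^2\right)_t
\end{equation}
in $\R^n$, where $n\geq3$ and $\ell\in\{0,1\}$.

For $\ell=1$ and $\alpha b>\tau c^2$, Nikoli\'c and Said-Houari~\cite{NS1} proved that small regular data lead to global solutions. The complementary problem is whether large solutions break down and how they behave when they do; see the survey~\cite{Kal}. To our knowledge, no singularity of \eqref{JMGT} in several space dimensions has been described so far, even for $g=0$. We find a family of singularities whose existence is decided by the two numbers
\begin{equation}\label{gamma}
\gamma=\frac{\ell\tau}{kb},\qquad \gamma_n=\left(\sqrt{2n-2}-\sqrt n\right)^2 .
\end{equation}
We say that a solution \emph{implodes} if it blows up self-similarly with a profile that vanishes at infinity; see Section~\ref{Sec:Implosion} for the precise definition. Our results are as follows.
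\begin{itemize}
\item Equation \eqref{JMGT} has smooth solutions that implode with a radial profile if and only if $\gamma\le\gamma_n$. We find all such profiles in closed form (Theorems~\ref{Thm:Profiles} and~\ref{Thm:Sharp}).
\item Each of these profiles is attained by a set of $C_c^\infty$ data of finite codimension. The perturbations need not be radial (Theorem~\ref{Thm:Implosion}).
\item For $n=3$ and $0\le\gamma\le\gamma_3$, the solutions with the principal profile pass through the singularity. They continue, uniquely within a natural class, as weak solutions whose pressure is continuous except at one point of space-time. A discontinuity of the velocity stays behind at the focus (Theorem~\ref{Thm:Rebound}).
\end{itemize}
For example, if $n=3$ and $\ell=0$, then near the focus $(T,0)$ we obtain
\[
\psi_t(t,x)=\frac{4\tau}{k}\,\frac{b\,(T-t)}{b\,(T-t)^2+\tau|x|^2}+O\left((|T-t|+|x|)^{-1/4}\right),
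\]
both before and after the time $T$. For $n=3$, $\ell=1$, and $k>0$, the condition $\gamma\le\gamma_3$ reads $\tau\le(7-4\sqrt3)kb$. We do not compute the codimension or classify non-radial profiles, and the continuation is local in time.

The paper is structured as follows. Section~\ref{Sec:Modeling} recalls the model and related work, and Section~\ref{Sec:Aux} provides the functional-analytic tools. In Section~\ref{Sec:System}, we pass to a first-order system and classify the profiles. Section~\ref{Sec:Linear} treats the linearization around a profile, from which we obtain the imploding solutions in Section~\ref{Sec:Implosion}. Section~\ref{Sec:Energy} contains energy estimates beyond the blow-up time. We use them in Section~\ref{Sec:Rebound} to continue the solution.

\section{Modeling and previous work}\label{Sec:Modeling}
The unknown $\psi$ is the acoustic velocity potential. Up to constant factors, $\psi_t$ is the acoustic pressure and $\nabla\psi$ the particle velocity. The Jordan--Moore--Gibson--Thompson (JMGT) equation arises when the Fourier law is replaced by the Maxwell--Cattaneo law with relaxation time $\tau$ in the derivation of the Kuznetsov equation~\cite{Jordan}. Here $c$ is the speed of sound, and $b=\delta+\tau c^2$, where $\delta$ is the sound diffusivity. The choice $\ell=1$ retains local nonlinear effects (Kuznetsov type), while $\ell=0$ neglects them (Westervelt type). The kernel $g$ accounts for molecular relaxation. Note that $\gamma\le\gamma_n$ always holds in the Westervelt case. In the Kuznetsov case with $\delta>0$, it holds for all sufficiently small $\tau$.

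Global solvability for small data was shown in~\cite{KLP} on bounded domains and in~\cite{RS} in $\R^3$. With memory, it was shown in~\cite{NS1} for $\alpha b>\tau c^2$ and in~\cite{NS2} for $\alpha b=\tau c^2$. In the latter case without memory, nonexistence of global solutions was studied in~\cite{CLPQ}. For the Westervelt-type equation without memory on bounded domains with $n\le3$, Nikoli\'c and Winkler~\cite{NW} proved that a solution can only cease to exist if the pressure becomes unbounded, and that this happens for suitable large data. See~\cite{BD} for a fourth-order model. The argument in~\cite{NW} tests with the first eigenfunction and does not give the rate, the profile, or the location of the blow-up.

At small scales, \eqref{JMGT} will turn out to be governed by
\begin{equation}\label{model}
\phi_{tt}-\Delta\phi=\phi_t^2+\gamma|\nabla\phi|^2,
\end{equation}
which for $\gamma=0$ is John's equation~\cite{John}. Stable blow-up of ODE type for related quasilinear equations is due to Speck~\cite{Speck}. In one dimension, self-similar solutions with logarithmic growth were constructed, and shown to be stable, by Ghoul, Liu, and Masmoudi~\cite{GLM} for the nonlinearity $\phi_x^2$, and by Gough~\cite{Gough} and Liu and Raees~\cite{LR} for $\phi_t^2$. Our ansatz is the radial version of theirs, and an integrality condition imposed by smoothness at the light cone already appears in~\cite{GLM}. Blow-up on a sphere for the nonlinearity $|\nabla\phi|^2$ is treated in~\cite{PGM}. The profiles found below differ from these in that they produce an isolated singularity in space-time. They appear to be new also for \eqref{model}.

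Passing from a smooth profile to a set of data of finite codimension is a known strategy. We follow the ideas of Donninger~\cite{Don}, Merle, Rapha\"el, Rodnianski, and Szeftel~\cite{MRRS}, and Kim~\cite{Kim}. Stability of isolated singularities outside their forward light cone is studied for other wave equations in~\cite{BDS,KK}. Passage through a singularity is known for the supercritical heat equation~\cite{GV} and was observed numerically for wave maps~\cite{BCT}. In our problem the fluid remembers the singularity, which limits the regularity available after the blow-up.

\begin{assumption*}
Throughout, $n\ge3$, $\tau,b,c>0$, $\alpha\in\R$, $k\neq0$, and $g\in C([0,\infty))$. In Section~\ref{Sec:Rebound} we assume that $g\in C^1([0,\infty))$.
\end{assumption*}
All kernels admitted in~\cite{NS1} are continuous on $[0,\infty)$. The stronger assumption covers exponential kernels and $g=0$.

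\section{Auxiliary results}\label{Sec:Aux}
\subsection{Notation}
The symbols $\nabla$ and $\partial^\beta$ refer to space derivatives, and $\nabla_{t,x}\phi=(\phi_t,\nabla\phi)$. Constants implied by $\lesssim$ do not depend on time. We use the weight and the Kondrat'ev-type norms
\[
\varrho(t,x)=|x|+2|t|,\qquad \|f\|_{j,\mu;t}^2=\sum_{|\beta|\le j}\int_{\R^n}\varrho^{2|\beta|-2\mu-n}|\partial^\beta f|^2\dd x ,
\]
and we drop the index $t$ when it is the current time. A function $h$ is a \emph{symbol of order} $\nu$ if $|\partial^\beta h|\le C_\beta\varrho^{\nu-|\beta|}$ for all $\beta$.

\subsection{Weighted inequalities}
\begin{lemma}\label{Lem:W}
Let $0<|t|\le1$, and let $m>n/2$ and $0\le j\le m$ be integers.
\begin{enumerate}
\item[(i)] If $\mu\le\nu$, then $\|f\|_{j,\nu}\le|t|^{\mu-\nu}\|f\|_{j,\mu}$. If also $f$ vanishes for $|x|>L$, then $\|f\|_{j,\mu}\le(L+2)^{\nu-\mu}\|f\|_{j,\nu}$.
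\item[(ii)] We have $|\partial^\beta f|\lesssim\varrho^{\mu-|\beta|}\|f\|_{m,\mu}$ for $|\beta|<m-n/2$, and $\|fh\|_{j,\mu+\nu}\lesssim\|f\|_{m,\mu}\|h\|_{j,\nu}$.
\item[(iii)] Let $h$ be a symbol of order $\nu$. Then $\|hf\|_{j,\mu+\nu}\lesssim\|f\|_{j,\mu}$. Moreover, $\|h\|_{j,\mu}\lesssim|t|^{\nu-\mu}$ if $\mu>\nu$, and $\|h\|_{j,\mu}\lesssim1$ if $\mu<\nu$ and $h$ is supported in a fixed ball.
\item[(iv)] If $\mu<0$ and $|t|\le|s|$, then $\|f\|_{m,\mu;t}\lesssim\|f\|_{m,\mu;s}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i) and (iii) follow from the definition. For (ii), split $\R^n$ into the ball $\{|x|\le|t|\}$ and the shells $\{2^i|t|\le|x|\le2^{i+1}|t|\}$, $i\geq0$. We call these sets the \emph{dyadic pieces}. A piece of diameter $\lambda$ contributes to $\|f\|_{j,\mu}^2$ an amount comparable to $\lambda^{-2\mu}\|f(\lambda\,\cdot)\|_{H^j}^2$, where the norm is taken on the rescaled piece. Thus (ii) reduces to the usual Sobolev and product inequalities.

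In (iv), we may assume $|s|=1$ by scaling. For $|x|\ge1$ the two weights are comparable. For $|x|\le1$ we only need to consider those $\beta$ for which $\theta=n/2+\mu-|\beta|>0$. The weight at time $t$ is then at most $|x|^{-2\theta}$. Since $\theta<n/2$ and $\theta<m-|\beta|$, the claim follows from Hardy's inequality $\||x|^{-\theta}u\|_{L^2}\lesssim\|u\|_{H^\theta}$ on the unit ball.
\end{proof}

\subsection{A dichotomy for semigroups}
The next statement is standard; cf.~\cite[Chapters IV and V]{EN}.
\begin{lemma}\label{Lem:Dich}
Let $\cS$ be a $\textup C_0$-semigroup on a Hilbert space such that $\|\cS(1)\xi\|^2\le\|\xi\|^2+\|\mathcal K\xi\|^2$ for a compact operator $\mathcal K$ into another Hilbert space. Then there are $\eta\in(0,1/8)$ and a finite-rank projection $\Pi$, commuting with $\cS$, such that $\cS$ extends to a group on the range of $\Pi$ and
\[
\|\cS(\sigma)(I-\Pi)\|\lesssim e^{\eta\sigma},\qquad\|\cS(-\sigma)\Pi\|\lesssim e^{-\eta\sigma},\qquad\sigma\ge0.
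\]
\end{lemma}
\begin{proof}
For every $\eps>0$, the operator $\cS(1)$ has norm at most $1+\eps$ on a closed subspace of finite codimension. Its essential spectral radius is therefore at most one, and its spectrum outside the closed unit disk consists of isolated eigenvalues of finite algebraic multiplicity. Choose $\eta\in(0,1/8)$ such that the circle of radius $e^\eta$ contains none of them. Let $\Pi$ be the Riesz projection for the spectrum outside this circle. It commutes with complex conjugation and with $\cS$, and the bounds follow from the spectral radius formula.
\end{proof}

\section{The first-order system and the profiles}\label{Sec:System}
Let $G(t)=\frac1b\big(c^2-\int_0^tg(s)\dd s\big)$, and let $R$ be its resolvent kernel:
\begin{equation}\label{resolvent}
R(t)+G(t)+\int_0^tG(t-s)R(s)\dd s=0 .
\end{equation}
Then $R(0)=-c^2/b$ and $R\in C^1$, with $R\in C^2$ if $g\in C^1$. The use of $R$ is known as MacCamy's trick; cf.~\cite{BP}. Given $T>0$, we set
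\begin{equation}\label{scaling}
\phi(t,x)=\frac k\tau\,\psi\left(T(1+t),\sqrt{b/\tau}\;Tx\right).
\end{equation}
The initial time becomes $t=-1$, and the time $T$ becomes $t=0$. From now on, only $\psi$ is written in the original variables. Put
\[
G_T(t)=TG(Tt),\qquad R_T(t)=TR(Tt),\qquad(K*f)(t)=\int_{-1}^tK(t-s)f(s)\dd s .
\]
For $T\le1$, the kernels $R_T$ and $R_T'$ are $O(T)$ on $[0,2]$, and so is $R_T''$ if $g\in C^1$. After one integration in time, \eqref{JMGT} is equivalent to
\begin{equation}\label{second}
\phi_{tt}+\tfrac{\alpha T}{\tau}\phi_t-\Delta(\phi+G_T*\phi)=\phi_t^2+\gamma|\nabla\phi|^2+F(x).
\end{equation}
Here $F$ is determined by the data $(\phi_0,\phi_1,\phi_2)=(\phi,\phi_t,\phi_{tt})|_{t=-1}$ through
\begin{equation}\label{F}
F=\phi_2+\tfrac{\alpha T}{\tau}\phi_1-\Delta\phi_0-\phi_1^2-\gamma|\nabla\phi_0|^2 ,
\end{equation}
so we may prescribe $F$ in place of $\phi_2$. A \emph{smooth solution} is $C^3$ in time with values in every $H^j(\R^n)$. A \emph{weak solution} is continuous in time with values in $H^1$, is $C^1$ with values in $L^2$, and satisfies \eqref{second} in the sense of distributions.

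We introduce $U=(p,V)=(\phi_t,\nabla\phi+G_T*\nabla\phi)$, so that $\nabla\phi=V+R_T*V$. Then \eqref{second} becomes
\begin{equation}\label{system}
U_t=\cL U+\cQ(U,U)+\cM(U)+(F,0),\qquad U(-1)=(\phi_1,\nabla\phi_0),
\end{equation}
where $\cL U=(\nabla\cdot V,\nabla p)$, $\cQ(U,\tilde U)=(p\tilde p+\gamma V\cdot\tilde V,0)$, and
\begin{equation}\label{M}
\cM(U)=\Big(2\gamma V\cdot(R_T*V)+\gamma|R_T*V|^2-\tfrac{\alpha T}{\tau}p,\ -R_T(0)V-R_T'*V\Big).
\end{equation}
Conversely, a solution of \eqref{system} yields the solution $\phi=\phi_0+\int_{-1}^tp\dd s$ of \eqref{second}.

System \eqref{system} is semilinear and symmetric hyperbolic, and $\cM$ contains no derivatives. A backward light cone contains, along with each of its points, all earlier points with the same $x$. The usual energy arguments therefore apply. Bounded solutions are unique, supports spread with speed at most one, and Sobolev regularity persists as long as $U$ stays bounded.

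\subsection{Classification of the profiles}
Dropping $\cM$ and $F$ gives the first-order form of \eqref{model},
\begin{equation}\label{modelsystem}
U_t=\cL U+\cQ(U,U).
\end{equation}
A \emph{profile} is a nonzero $W\in C^\infty(\R^n;\R^{1+n})$ that tends to zero at infinity and for which $|t|^{-1}W(x/|t|)$ solves \eqref{modelsystem} for $t<0$. It is \emph{radial} if
\[
W(y)=(P(z),h(z)y),\qquad z=|y|^2 .
\]
In this case $P,h\in C^\infty([0,\infty))$. For an integer $N\ge0$, define
\begin{equation}\label{HN}
H_N(z)=\sum_{j\ge0}\frac{N(N-1)\cdots(N-2j+1)}{4^j\,j!\,(\frac n2+1)_j}\,z^j,\qquad Z_N=z\,\frac{NH_N+2(1-z)H_N'}{H_N},
\end{equation}
where $(\cdot)_j$ is the rising factorial. Thus $H_N$ is a polynomial of degree $\lfloor N/2\rfloor$ with positive coefficients, and $Z_0=0$.

\begin{theorem}\label{Thm:Profiles}
The radial profiles are exactly the functions
\begin{equation}\label{WN}
W_{N,a}(y)=\frac{a}{n+Z_N(z)+(a-1)z}\,\big(n+Z_N(z),\,-(a-1)y\big),
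\end{equation}
where $N\ge0$ is an even integer and $a>1$ solves
\begin{equation}\label{quant}
(a-1)(n-2-\gamma a)=(N+1)(N+n).
\end{equation}
There are infinitely many if $\gamma\le0$, finitely many and at least one if $0<\gamma\le\gamma_n$, and none if $\gamma>\gamma_n$.
\end{theorem}
\begin{proof}
The equation $V_t=\nabla p$ says that $P'=(zh)'$, that is, $P=a+zh$ for a constant $a$. The remaining equation then reads
\begin{equation}\label{Riccati}
2z(1-z)h'=a(1-a)+\big((3-2a)z-n\big)h-z(z+\gamma)h^2 .
\end{equation}
A smooth solution on $[0,1]$ has at most one smooth continuation past $z=1$. Indeed, the difference $d$ of two continuations vanishes to infinite order at $z=1$ and satisfies $|(z-1)d'|\le C|d|$ nearby. Hence $|d(z)|\le|d(z_0)|\big(\frac{z-1}{z_0-1}\big)^C\to0$ as $z_0\searrow1$.

Suppose first that $a(1-a)=0$. Then $h(0)=0$ and $2zh'=-(n+o(1))h$ as $z\to0$, so $|h|$ is nonincreasing near $0$. It follows that $h\equiv0$. Thus $W$ is constant, and it is not a profile.

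Now let $a(1-a)\neq0$. The function $\tilde h=h/(a(1-a))$ equals $1/n$ at $z=0$, and $2z(1-z)\tilde h'=1$ at each of its zeros. It is therefore positive on $[0,1]$. There we may write
\[
h=-\frac{a(a-1)}{n+(a-1)z+Z}
\]
with a smooth function $Z$ such that $Z(0)=0$. Substitution into \eqref{Riccati} gives
\begin{equation}\label{Zeq}
2z(z-1)Z'=Z^2+(n+z)Z+\theta z,\qquad\theta=n-(a-1)(n-2-\gamma a).
\end{equation}
Set $N=Z(1)\in\R$. Evaluating \eqref{Zeq} at $z=1$ yields $\theta=-N(N+n+1)$, which is \eqref{quant}. The function
\[
H(z)=\exp\int_0^z\frac{Z(s)-Ns}{2s(1-s)}\dd s
\]
is smooth on $[0,1]$, and $Z=Nz+2z(1-z)H'/H$. In terms of $H$, equation \eqref{Zeq} is the hypergeometric equation
\[
z(1-z)H''+\Big(\frac n2+1-\Big(\frac32-N\Big)z\Big)H'-\frac{N(N-1)}4H=0 .
\]
Its exponents at $z=0$ are $0$ and $-n/2$, so $H={}_2F_1(-\frac N2,\frac{1-N}2;\frac n2+1;z)$. This is the series in \eqref{HN}. If $N$ is not a nonnegative integer, its $j$-th coefficient is asymptotic to $Cj^{-N-(n+3)/2}$ with $C\ne0$. Some derivative of $H$ is then unbounded as $z\nearrow1$, which is impossible. Hence $N$ is a nonnegative integer and $Z=Z_N$.

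By unique continuation, $h=-a(a-1)/Y$ with $Y=n+(a-1)z+Z_N$ for as long as $Y>0$. Since $h$ is finite, $Y>0$ on $[0,\infty)$. Moreover, $P=a(n+Z_N)/Y$. The polynomial $NH_N-2zH_N'$ has nonnegative coefficients, so $Z_N\ge0$. If $N$ is odd, then $Z_N/z\to1$ and $P\to1$ as $z\to\infty$, which is excluded. If $N$ is even, the leading terms in $NH_N-2zH_N'$ cancel and $Z_N$ is bounded. In that case $Y>0$ holds if and only if $a>1$.

Conversely, the same computation shows that \eqref{WN} is a profile whenever $N$ is even, $a>1$, and \eqref{quant} holds. If $\gamma\le0$, then \eqref{quant} has one root $a>1$ for every $N$. If $\gamma>0$, it has such a root if and only if
\[
n-2-\gamma\ge2\sqrt{\gamma(N+1)(N+n)} .
\]
For $N=0$, this says that $(\sqrt\gamma+\sqrt n)^2\le2n-2$.
\end{proof}

The solution of \eqref{modelsystem} that corresponds to $W_{N,a}$ is
\begin{equation}\label{Ustar}
U_*=(p_*,V_*)=-a\,\frac{\big((n+Z_N)t,\ (a-1)x\big)}{(n+Z_N)t^2+(a-1)|x|^2},\qquad Z_N=Z_N(|x|^2/t^2).
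\end{equation}
Here $Z_N(|x|^2/t^2)$ is a quotient of two homogeneous polynomials of degree $N$, and the denominator vanishes only at the origin. Consequently, $U_*$ is analytic and homogeneous of degree $-1$ on all of $\R^{1+n}\setminus\{0\}$, and it solves \eqref{modelsystem} there. This set is simply connected, so $U_*=\nabla_{t,x}\phi_*$. For $N=0$, we have
\[
\phi_*=-\frac a2\log(\omega t^2+|x|^2),\qquad\omega=\frac n{a-1}.
\]

We will need a version of $U_*$ with compact support.
\begin{lemma}\label{Lem:Cut}
For all large $\Lambda$, there is a smooth solution $\bar U=(\bar p,\bar V)=\nabla_{t,x}\bar\phi$ of \eqref{modelsystem} on $([-1,1]\times\R^n)\setminus\{0\}$ such that $\bar U=U_*$ for $|x|\le\Lambda$, $\bar\phi=0$ for $|x|\ge4\Lambda$, and
\[
|\nabla_{t,x}^j(\bar U-U_*)|\le C_j\Lambda^{-1}\varrho^{-j},\qquad|\nabla_{t,x}^j\bar U|\le C_j\varrho^{-1-j},\qquad j\ge0,
\]
with $C_j$ independent of $\Lambda$.
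\end{lemma}
\begin{proof}
Let $\chi\in C_c^\infty(\{0<|x|<3\})$ equal one for $1/2\le|x|\le2$. Solve \eqref{model} with the smooth data $(\chi\phi_*,\chi\partial_t\phi_*)$ at $t=0$ on a short interval $|t|\le t_1\le1/4$. The solution $\phi$ equals $\phi_*$ for $3/4\le|x|\le7/4$ and vanishes for $|x|\geq 4$. Redefine it to be $\phi_*$ for $|x|\le1$. Then $\bar\phi(t,x)=\phi(t/\Lambda,x/\Lambda)$ has the required properties for $\Lambda\ge1/t_1$.
\end{proof}

\section{The linearization before the blow-up time}\label{Sec:Linear}
Fix a profile $W_{N,a}$ and let $A=2\cQ(U_*,\cdot)$. This matrix is a symbol of order $-1$. We set $C_A=\sup\varrho|A|$, fix an integer $m$ with $2m\ge n+2C_A+5$, and study
\begin{equation}\label{lin}
w_t=\cL w+Aw+f,\qquad-1\le t<0 .
\end{equation}
Let $\cC=\{(\xi_1,\nabla\xi_0):\xi_0,\xi_1\in C_c^\infty(\R^n)\}$, and let $\cX_\mu$ be the completion of $\cC$ in $\|\cdot\|_{m,\mu;-1}$. The evolution operator $S(t,s)$ of the homogeneous system maps $\cC$ to itself.

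\begin{lemma}\label{Lem:Back}
Smooth compactly supported solutions of \eqref{lin} satisfy
\begin{equation}\label{backenergy}
\ddt\|w\|_{j,\mu}^2\le C\|w\|_{j,\mu+1/2}^2+2\|f\|_{j,\mu}\|w\|_{j,\mu}
\end{equation}
for all $j$ and $\mu$. If $j=m$ and $\mu\le0$, the first term on the right can be replaced by $C\|w\|_{m-1,\mu+1/2}^2$.
\end{lemma}
\begin{proof}
Let $u=(q,v)=\partial^\beta w$ and $\kappa=2|\beta|-2\mu-n$. Since $u\cdot\cL u=\nabla\cdot(qv)$ and $\varrho_t=-2$, we have
\[
\ddt\int\varrho^\kappa|u|^2=-\kappa\int\varrho^{\kappa-1}\big(2|u|^2+2qv\cdot\nabla\varrho\big)+2\int\varrho^\kappa u\cdot\big(Au+[\partial^\beta,A]w+\partial^\beta f\big).
\]
The first bracket lies between $|u|^2$ and $3|u|^2$. Furthermore,
\[
|[\partial^\beta,A]w|\lesssim\sum_{i<|\beta|}\varrho^{i-|\beta|-1}|\nabla^iw| .
\]
The terms with $A$ thus contribute at most
\[
(2C_A+1)\int\varrho^{\kappa-1}|u|^2+C\|w\|^2_{|\beta|-1,\mu+1/2},
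\]
where the last term is absent if $\beta=0$. Summation over $\beta$ gives \eqref{backenergy}. If $|\beta|=m$ and $\mu\le0$, then $\kappa\ge2C_A+1$, so the terms of top order have a nonpositive sum.
\end{proof}

By Lemma~\ref{Lem:W}(i) and Gronwall's inequality, $S(t,s)$ extends to $\cX_\mu$ for $s\le t$. The integrated form of \eqref{backenergy} holds for mild solutions by density. We abbreviate
\[
\|\xi\|=\|\xi\|_{m,-1/4;-1},\quad\|w\|_{\mathcal B}=\sup_{-1\le t<0}\|w\|_{m,-1/4},\quad\|f\|_*=\sup_{-1\le t<0}|t|^{7/8}\|f\|_{m,-1/4}.
\]

\begin{proposition}\label{Prop:Back}
There is a finite-dimensional space $\cY\subset\cC$ with the following property. For $\xi\in\cX_{-1/4}$ and $f\in C([-1,0);\cX_{-1/4})$ with $\|f\|_*<\infty$, there is $\zeta\in\cY$, depending linearly on $(\xi,f)$, such that the solution of \eqref{lin} with $w(-1)=\xi+\zeta$ satisfies
\[
\|w\|_{\mathcal B}+\|\zeta\|\lesssim\|\xi\|+\|f\|_* .
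\]
\end{proposition}
\begin{proof}
We first work in the larger space $\cX_{-1/8}$. The dilation $\Sigma_t\xi=|t|^{1/8}\xi(|t|\,\cdot)$ satisfies $\|\Sigma_t\xi\|_{m,-1/8;-1}=\|\xi\|_{m,-1/8;t}$. Since $A$ is homogeneous of degree $-1$, we have
\[
\Sigma_tS(t,s)=\cS\big(\log(s/t)\big)\Sigma_s
\]
for a $\textup C_0$-semigroup $\cS$ on $\cX_{-1/8}$. We apply Lemma~\ref{Lem:Back} first with $(j,\mu)=(m,-1/8)$ and then, together with Gronwall's inequality, with $(j,\mu)=(m-1,3/8)$. This gives
\[
\|\cS(1)\xi\|_{m,-1/8;-1}^2\le\|\xi\|_{m,-1/8;-1}^2+C\|\xi\|_{m-1,3/8;-1}^2 .
\]
The last norm has one derivative less and a weight that is smaller by the factor $(2+|x|)^{-1}$. By Rellich's theorem, the corresponding embedding is compact. Let $\eta$ and $\Pi$ be given by Lemma~\ref{Lem:Dich}. As $\cC$ is dense, there is a subspace $\cY\subset\cC$ that $\Pi$ maps isomorphically onto the range of $\Pi$.

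Put $M=\|\xi\|+\|f\|_*$. Then $\|f(s)\|_{m,-1/8}\le M/|s|$, so we can define $\zeta\in\cY$ by
\[
\Pi(\xi+\zeta)=-\int_{-1}^0\cS(\log|s|)\,\Pi\,\Sigma_sf(s)\dd s .
\]
The integrand is $O(M|s|^{\eta-1})$, and hence $\|\zeta\|\lesssim M$. With this choice, Duhamel's formula becomes
\begin{align*}
\Sigma_tw(t)={}&\cS(-\log|t|)(I-\Pi)(\xi+\zeta)+\int_{-1}^t\cS\big(\log\tfrac st\big)(I-\Pi)\Sigma_sf(s)\dd s\\
&-\int_t^0\cS\big(\log\tfrac st\big)\Pi\,\Sigma_sf(s)\dd s .
\end{align*}
Both integrands are $O(M|t|^{-\eta}|s|^{\eta-1})$. Therefore $\|w(t)\|_{m,-1/8}\lesssim M|t|^{-\eta}$, and Lemma~\ref{Lem:W}(i) yields
\[
\|w(t)\|^2_{m,1/4}\lesssim M^2|t|^{-3/4-2\eta}.
\]
The right-hand side is integrable because $\eta<1/8$. Estimate \eqref{backenergy} with $(j,\mu)=(m,-1/4)$ now gives $\|w\|_{\mathcal B}\lesssim M$.
\end{proof}

\section{Implosion for the JMGT equation}\label{Sec:Implosion}
We say that a smooth solution $\psi$ of \eqref{JMGT} on $[0,T)$ \emph{implodes with limit} $W$ if, in the variables \eqref{scaling},
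\[
|t|\,(\nabla_{t,x}\phi)(t,|t|\,\cdot)\to W\quad\text{in }C^1_{\textup{loc}}(\R^n)\text{ as }t\nearrow0,
\]
where $W$ is nonzero and tends to zero at infinity. The decay of $W$ distinguishes implosion from blow-up of ODE type, for which $\phi\approx-\log|t|$ and $W=(1,0)$.

\begin{theorem}\label{Thm:Implosion}
Let $\gamma\le\gamma_n$, and let $W_{N,a}$ be any of the profiles in Theorem~\ref{Thm:Profiles}. There are $\Lambda$ and $\eps_0>0$ such that the following holds. Let $T>0$, $\xi\in\cC$, and $F\in C_c^\infty(\R^n)$ satisfy
\[
\eps:=T+\|\xi\|+\|F\|\le\eps_0 .
\]
Then there is an element $\zeta$ of the finite-dimensional space $\cY$, Lipschitz continuous in $(\xi,F)$ and with $\|\zeta\|\lesssim\eps$, such that the $C_c^\infty$ data defined by
\[
(\phi_1,\nabla\phi_0)=\bar U(-1)+\xi+\zeta
\]
and \eqref{F} generate a smooth solution $\psi$ of \eqref{JMGT} on $[0,T)$ that implodes with limit $W_{N,a}$. More precisely,
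\begin{equation}\label{asymptotics}
|\partial^\beta(\nabla_{t,x}\phi-\bar U)|\lesssim\eps\,\varrho^{-1/4-|\beta|}\quad\text{on }[-1,0)\times\R^n,\qquad|\beta|\le2 .
\end{equation}
\end{theorem}
\begin{proof}
We look for $U=\bar U+w$. Then \eqref{system} is equivalent to \eqref{lin} with
\begin{equation}\label{N}
f=f(w)=2\cQ(\bar U-U_*,w)+\cN(w),\qquad\cN(w)=\cQ(w,w)+\cM(\bar U+w)+(F,0).
\end{equation}
Let $w\in C([-1,0);\cX_{-1/4})$ with $\|w\|_{\mathcal B}\le1$. The constants below do not depend on $\Lambda$ or on $T\le1$. By Lemmas~\ref{Lem:W} and~\ref{Lem:Cut},
\[
\|\cQ(\bar U-U_*,w)\|_{m,-1/4}\lesssim\Lambda^{-1}\|w\|_{\mathcal B},\qquad\|\cQ(w,w)\|_{m,-1/4}\lesssim|t|^{-1/4}\|w\|_{\mathcal B}^2,
\]
and $\|F\|_{m,-1/4;t}\lesssim\|F\|$. To treat the memory, let $\mu\in\{-1/4,-1/8\}$. Then $\|U(t)\|_{m,\mu}\lesssim|t|^{-1-\mu}$, which is integrable in time. Lemma~\ref{Lem:W}(iv) therefore gives
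\begin{equation}\label{memory}
\|(K*V)(t)\|_{m,\mu}\lesssim T\int_{-1}^t\|V(s)\|_{m,\mu;s}\dd s\lesssim T,\qquad K\in\{R_T,R_T'\}.
\end{equation}
We use $\mu=-1/8$ for both factors of the quadratic terms in \eqref{M}, and $\mu=-1/4$ for the linear terms. This shows that $\|\cM(U)\|_*\lesssim T$. The vector part of $f(w)$ is $-R_T(0)V-R_T'*V$, so $f(w)\in C([-1,0);\cX_{-1/4})$. All of these bounds come from linear or bilinear estimates, and so they also apply to differences. Altogether,
\begin{align*}
\|f(w)\|_*&\lesssim\eps+(\Lambda^{-1}+\|w\|_{\mathcal B})\|w\|_{\mathcal B},\\
\|f(w)-f(\tilde w)\|_*&\lesssim(T+\Lambda^{-1}+\|w\|_{\mathcal B}+\|\tilde w\|_{\mathcal B})\|w-\tilde w\|_{\mathcal B}.
\end{align*}

Consider the map that sends $w$ to the solution given by Proposition~\ref{Prop:Back} for the pair $(\xi,f(w))$. If $\Lambda$ is large and $\eps_0$ is small, it is a contraction on a small ball, uniformly in $(T,\xi,F)$. Its fixed point satisfies
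\begin{equation}\label{wbound}
\|w\|_{\mathcal B}+\|\zeta\|\lesssim\eps,
\end{equation}
and $(w,\zeta)$ is Lipschitz continuous in $(\xi,F)$.

The function $U=\bar U+w$ solves \eqref{system} with $C_c^\infty$ data, and it is bounded on $[-1,t_0]\times\R^n$ for each $t_0<0$. It thus has compact support and defines a smooth solution. Finally, $\nabla_{t,x}\phi-\bar U=w+(0,R_T*V)$, so \eqref{asymptotics} follows from \eqref{memory}, \eqref{wbound}, and Lemma~\ref{Lem:W}(ii).
\end{proof}

For fixed $T$, we may restrict $\xi$ to a closed complement of $\cY$. The imploding data then form a Lipschitz graph of codimension $\dim\cY$ in the coordinates $(\phi_0,\phi_1,F)$. By \eqref{asymptotics}, the origin is the only blow-up point. Since $|p_*|\lesssim|t|\varrho^{-2}$, we also have
\[
\lim_{t\nearrow T}(T-t)\psi_t(t,0)=\frac{a\tau}k,\qquad\sup_{t<T}\big(\|\psi_t\|_{L^2}+\|\nabla\psi\|_{L^2}+\|\psi_t\|_{L^n}\big)<\infty .
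\]
In particular, the smallness assumption in~\cite{NS1} cannot be removed when $\gamma\le\gamma_n$. The support of $\psi$ has diameter $O(T)$, so the same solutions exist on any bounded domain with Dirichlet conditions. Taking $n=3$, $\ell=0$, and $g=0$, we see that the $L^\infty$ norm of the pressure in the continuation criterion of~\cite{NW} cannot be replaced by the scale-invariant $L^3$ norm.

We next show that the list of limits is complete. The point is that a limit inherits the smoothness of the data.

\begin{theorem}\label{Thm:Sharp}
If a smooth solution of \eqref{JMGT} implodes with a radial limit $W$, then $W$ is one of the functions $W_{N,a}$ in Theorem~\ref{Thm:Profiles}. Consequently, such a solution exists if and only if $\gamma\le\gamma_n$.
\end{theorem}
\begin{proof}
It suffices to show that $W$ is a profile. Put $t=-e^{-\sigma}$ and $u(\sigma,y)=|t|U(t,|t|y)$. Then
\begin{equation}\label{similarity}
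u_\sigma+u+y\cdot\nabla u=\cL u+\cQ(u,u)+r,\qquad r=t^2\big(\cM(U)+(F,0)\big)(t,|t|y).
\end{equation}
Fix $\lambda\ge1$. In this proof, norms in $y$ are taken over $\{|y|\le\lambda\}$, and constants may depend on $\lambda$ and on the solution. On the cone $\{|x|\le\lambda|t|\}$, we have $|\nabla^i\nabla_{t,x}\phi|\lesssim|t|^{-1-i}$ for $i\le1$. Integration in time gives
\[
|t||G_T*\nabla\phi|+t^2|\nabla(G_T*\nabla\phi)|\lesssim|t|^{1/2}
\]
on this cone, so $u(\sigma)\to W$ in $C^1$. In the same way, the rescaled memory terms $J=|t|(K*V)(t,|t|y)$, where $K\in\{R_T,R_T'\}$, satisfy $\|J\|_{L^\infty}\lesssim e^{-\sigma/2}$. Hence $r\to0$ uniformly, and $W$ is a stationary solution of \eqref{similarity} with $r=0$.

It remains to prove that $W$ is smooth. For an integer $j>n/2$, let
\[
I(\sigma)=\|\nabla^ju(\sigma)\|_{L^2},\qquad I^*(\sigma)=1+\max_{[0,\sigma]}I .
\]
We have
\[
\|\nabla^jJ\|_{L^2}\lesssim|t|^{1+j-n/2}\,I^*\int_{-1}^t|s|^{n/2-1-j}\dd s\lesssim|t|\,I^* .
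\]
Moser's product inequality then gives $\|\nabla^jr\|_{L^2}\lesssim e^{-\sigma/2}I^*$. Applied to $\nabla u$, it also gives
\[
\|\nabla^j\cQ(u,u)\|_{L^2}\le C_0I+C_j\|\nabla u\|_{L^\infty}\|u\|_{H^{j-1}}\le(C_0+1)I+C,
\]
where $C_0=2\max\{1,|\gamma|\}\sup|u|$ does not depend on $j$, and the last step uses interpolation. We apply $\nabla^j$ to \eqref{similarity} and test with $\nabla^ju$. The boundary term has a favorable sign because $\lambda\ge1$. Thus
\[
\frac12\frac{\textup d}{\textup d\sigma}I^2+\Big(j-\frac n2-C_0\Big)I^2\le C\big(1+e^{-\sigma/2}I^*\big)I .
\]
For $j\ge n/2+C_0+1$, we obtain $I^*(\sigma)\le C+C\int_0^\sigma e^{-s/2}I^*(s)\dd s$, so $I^*$ is bounded. Therefore $W\in H^j$ on every ball for all large $j$.
\end{proof}

\section{Energy estimates after the blow-up time}\label{Sec:Energy}
From now on, $n=3$ and $0\le\gamma\le\gamma_3=7-4\sqrt3$. We work with the \emph{principal profile}, for which $N=0$ and $a$ is the smallest root of \eqref{quant}. With $D=\omega t^2+|x|^2$, we then have
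\begin{equation}\label{principal}
p_*=-\frac{a\omega t}D,\qquad V_*=-\frac{ax}D,\qquad a\omega=3+\omega,\qquad\gamma a=1-\omega,
\end{equation}
where
\[
\omega=\tfrac12\Big(1-\gamma+\sqrt{1-14\gamma+\gamma^2}\Big)\in[2\sqrt3-3,\,1]\subset[0.46,\,1].
\]
Let $\Lambda$ be as in Theorem~\ref{Thm:Implosion}, and fix $L\ge4\Lambda$. We call a function \emph{localized} if it vanishes for $|x|>L+1+t$. For $0<s<1$, we study localized solutions $u=(q,v)$ of
\begin{equation}\label{linforward}
u_t=\cL u+\bar Au+f,\qquad s\le t\le1,\qquad\bar A=2\cQ(\bar U,\cdot).
\end{equation}
We use the energy and dissipation norms
\[
\cE_{j,\mu}[u]=\sup_{s\le t\le1}\|u\|_{j,\mu},\qquad\cD_{j,\mu}[u]=\Big(\int_s^1\|u\|_{j,\mu+1/2}^2\dd t\Big)^{1/2}.
\]
Constants may now depend on $\Lambda$ and $L$, but not on $s$. The computations below are justified by mollification in space, since the coefficients are smooth and the weights are Lipschitz for $t\ge s$.

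In contrast to Section~\ref{Sec:Linear}, we can no longer adjust the data, and we cannot take many derivatives. We rely instead on the explicit form \eqref{principal}, and in particular on the fact that $p_*<0$ for $t>0$.

\begin{lemma}\label{Lem:Zero}
Let $\mu\ge-3/10$, $u\in C([s,1];L^2)$, and $f\in L^\infty(s,1;L^2)$. Then
\[
\ddt\|u\|_{0,\mu}^2+\frac1{10}\|u\|_{0,\mu+1/2}^2\le C\|u\|_{0,\mu}^2+2\int\varrho^{-2\mu-3}|u||f|\dd x .
\]
\end{lemma}
\begin{proof}
We compute as in Lemma~\ref{Lem:Back}, now with $\varrho_t=2$ and $\kappa=-2\mu-3\le-2.4$. The derivatives of the weight contribute at most $-2.4\,\|u\|^2_{0,\mu+1/2}$. Next,
\[
2u\cdot Au=4p_*q^2+4\gamma q\,V_*\cdot v\le2\gamma|V_*||u|^2 .
\]
Since $2|x|t\le1.1|x|^2+t^2/1.1$ and $1/1.1\le2.1\,\omega$, we have
\[
2\gamma\varrho|V_*|=2(1-\omega)\frac{|x|^2+2|x|t}{|x|^2+\omega t^2}\le2\cdot0.54\cdot2.1<2.3 .
\]
The claim follows because $\bar A-A$ is bounded.
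\end{proof}

For derivatives of $u$, the sign of $p_*$ is not enough and we need its damping effect. The damping acts only on $q$. We transfer it to $v$ by equipartition of energy.

\begin{lemma}\label{Lem:One}
Let $\mu>-5/2$ and $u,f\in C([s,1];H^1)$, and let $v$ be curl-free. Then
\[
\cE_{1,\mu}[u]+\cD_{1,\mu}[u]\lesssim\|u(s)\|_{1,\mu}+\cE_{0,\mu}[u]+\cD_{0,\mu}[u]+\cD_{1,\mu-1}[f].
\]
\end{lemma}
\begin{proof}
Let $\lambda=6-2\omega$ and
\[
\Omega_0=D^2\exp\Big(\frac\lambda{\sqrt\omega}\arctan\frac{|x|}{\sqrt\omega\,t}\Big).
\]
By \eqref{principal},
\[
\partial_t\log\Omega_0+2p_*=-\lambda\frac{t+|x|}D,\qquad\nabla\log\Omega_0-2\gamma V_*=\lambda\frac{t+|x|}D\,\frac x{|x|}.
\]
Put $\kappa=-2\mu-1<4$, $C_1=2\sup|\bar A-A|$, and $\Omega=e^{-C_1t}\varrho^{\kappa-4}\Omega_0$. Then $\Omega$ is comparable to $\varrho^\kappa$, we have $|\nabla_{t,x}\Omega|\lesssim\varrho^{\kappa-1}$, and
\begin{equation}\label{weight}
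\partial_t\log\Omega+2p_*+|\nabla\log\Omega-2\gamma V_*|\le-\frac{4-\kappa}\varrho-C_1 .
\end{equation}
We apply $\partial_j$ to \eqref{linforward} and test with $2\Omega\,\partial_ju$. In the resulting identity, we write
\[
4p_*(\partial_jq)^2=2p_*|\partial_ju|^2+2p_*\big((\partial_jq)^2-|\partial_jv|^2\big).
\]
Inequality \eqref{weight} then yields
\begin{equation}\label{top}
\begin{aligned}
\ddt\int\Omega|\partial_ju|^2+(4-\kappa)\int\frac\Omega\varrho|\partial_ju|^2\le{}&2\int\Omega p_*\big((\partial_jq)^2-|\partial_jv|^2\big)\\
&+2\int\Omega\,\partial_ju\cdot\big((\partial_j\bar A)u+\partial_jf\big).
\end{aligned}
\end{equation}
Number the components from $0$ to $3$. Since $\partial_jv=\nabla v_j$ and $\partial_tv_j=\partial_jq+f_j$, the equation gives
\[
(\partial_jq)^2-|\partial_jv|^2=\partial_t(v_j\partial_jq)-\nabla\cdot(v_j\nabla v_j)-f_j\partial_jq-v_j\partial_j(\bar Au+f)_0 .
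\]
We insert this into \eqref{top} and integrate by parts, using $|\Omega p_*|+\varrho|\nabla_{t,x}(\Omega p_*)|\lesssim\varrho^{\kappa-1}$. The right-hand side of \eqref{top} becomes $2\ddt\int\Omega p_*v_j\partial_jq$ plus terms bounded by a multiple of
\begin{multline*}
\int\Big(\varrho^{\kappa-2}|u||\nabla u|+\varrho^{\kappa-3}|u|^2+\varrho^{\kappa-1}\big(|f||\nabla u|+|u||\nabla f|\big)+\varrho^\kappa|\nabla u||\nabla f|\Big)\\
\lesssim\|u\|_{1,\mu+1/2}\big(\|u\|_{0,\mu+1/2}+\|f\|_{1,\mu-1/2}\big).
\end{multline*}
Moreover, $|\int\Omega p_*v_j\partial_jq|\lesssim\|u\|_{0,\mu}\|u\|_{1,\mu}$. We sum over $j$, integrate in time, and conclude by Young's inequality.
\end{proof}

The memory terms will not have two space derivatives in $L^2$. We therefore trade one space derivative of the source for a time derivative, and set
\[
|||w|||=\cE_{2,-1/4}[w]+\cE_{1,-5/4}[w_t],\qquad\|f\|_\dagger=\cE_{1,-9/8}[f]+\cE_{1,-17/8}[f_t].
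\]

\begin{proposition}\label{Prop:Forward}
Let $w(s)\in H^2$ and $f\in C^1([s,1];H^1)$ be localized and have curl-free vector parts. Then the solution $w$ of \eqref{linforward} is localized, has a curl-free vector part, belongs to $C([s,1];H^2)\cap C^1([s,1];H^1)$, and satisfies
\[
|||w|||\lesssim\|w(s)\|_{2,-1/4}+\|f\|_\dagger .
\]
\end{proposition}
\begin{proof}
The operator $\cL$ generates a group on $H^1$, and $\bar A$ is a smooth family of bounded operators for $t\ge s$. Hence $w\in C^1([s,1];H^1)$ and $\cL w\in C([s,1];H^1)$. The support condition and the curl condition are propagated. Interior elliptic estimates on the dyadic pieces then give $w\in C([s,1];H^2)$ and
\begin{equation}\label{elliptic}
\|w\|_{2,-1/4}\lesssim\|w\|_{1,-1/4}+\|\cL w\|_{1,-5/4}.
\end{equation}
Let $M=\|w(s)\|_{2,-1/4}+\|f\|_\dagger$. Since $t^{-3/8}$ is square integrable, Lemma~\ref{Lem:W}(i) shows that
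\[
\cE_{1,-5/4}[f]+\cD_{1,-5/4}[f]+\cD_{1,-9/4}[f_t]\lesssim M .
\]
Lemmas~\ref{Lem:Zero} and~\ref{Lem:One} with $\mu=-1/4$ give $\cE_{1,-1/4}[w]+\cD_{1,-1/4}[w]\lesssim M$. From the equation, we deduce that
\[
\|w_t(s)\|_{1,-5/4}+\cE_{0,-5/4}[w_t]+\cD_{0,-5/4}[w_t]\lesssim M .
\]
The function $w_t$ solves \eqref{linforward} with the source $\bar A_tw+f_t$, and $\cD_{1,-9/4}[\bar A_tw]\lesssim\cD_{1,-1/4}[w]$. Lemma~\ref{Lem:One} with $\mu=-5/4$ thus gives $\cE_{1,-5/4}[w_t]\lesssim M$. It remains to insert $\cL w=w_t-\bar Aw-f$ into \eqref{elliptic}.
\end{proof}

\section{Continuation past the singularity}\label{Sec:Rebound}
We can now prove that the imploding wave rebounds.

\begin{theorem}\label{Thm:Rebound}
Let $n=3$, $0\le\gamma\le7-4\sqrt3$, and $g\in C^1([0,\infty))$. For each $L>0$ there is $\eps_1>0$ with the following property. Let $\psi$ be a solution from Theorem~\ref{Thm:Implosion} with the principal profile, where $\eps\le\eps_1$ and $\xi$ and $F$ are supported in $\{|x|\le L\}$. Then $\psi$ extends to a compactly supported weak solution on $[0,2T]$, and the following statements hold.
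\begin{enumerate}
\item[(a)] The pressure $\psi_t$ is continuous on $([0,2T]\times\R^3)\setminus\{(T,0)\}$, and
\[
|\nabla_{t,x}\phi-\bar U|\lesssim\eps\varrho^{-1/4}\quad\text{on }[-1,1]\times\R^3 .
\]
\item[(b)] The extension is unique among compactly supported weak solutions for which $\varrho^{1/4}(\nabla_{t,x}\phi-\bar U)$ is bounded.
\item[(c)] For $T<t\le2T$, there is a vector $\boldsymbol v_0(t)$ such that
\[
\nabla\psi(t,x)=\boldsymbol v_0(t)-\frac{\pi a\tau}k\sqrt{\frac\tau{b\,\omega}}\;R(t-T)\,\frac x{|x|}+o(1)\quad\text{as }x\to0 .
\]
Here $R$ is the resolvent kernel \eqref{resolvent}, and $R(t-T)\neq0$.
\end{enumerate}
\end{theorem}
\begin{proof}
We enlarge $L$ so that $L\ge4\Lambda$ and the elements of $\cY$ are supported in $\{|x|\le L\}$. Let $w^-=U-\bar U$ for $t<0$. By \eqref{memory}, \eqref{wbound}, and the equation, $w^-$, $w^-_t$, and their first space derivatives are bounded away from the origin. In particular, $w^-$ extends continuously to $t=0$ for $x\ne0$.

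\emph{Step 1: skipping the singular time.} Fix $s\in(0,1)$. Let $w\in C([s,1];H^2)\cap C^1([s,1];H^1)$ be localized, with curl-free vector part and $|||w|||\le1$. We extend it by
\[
w(t)=w^-(-|t|),\qquad-1\le t<s,
\]
and set $U=(p,V)=\bar U+w$. Since $\varrho$ is even in $t$, we have $\|w(t)\|_{2,-1/4}\lesssim1$ for all $t\neq0$. Our aim is to bound $\|\cN(w)\|_\dagger$, with $\cN$ as in \eqref{N}.

Let $J=K*V$, where $K$ is continuous and $|K|\le1$. We have
\[
|\bar V|\lesssim|x|\varrho^{-2},\qquad|\nabla\bar V|\lesssim\varrho^{-2},\qquad\int_\R\varrho^{-2}\dd t=|x|^{-1}.
\]
Sobolev's inequality on the dyadic pieces gives
\[
\|w\|_{L^\infty}+\|\nabla w\|_{L^3}\lesssim|t|^{-1/4}\|w\|_{2,-1/4}.
\]
It follows that $|J|\lesssim1$ and $|\nabla J|\lesssim|x|^{-1}+J_1$, where $\|J_1(t)\|_{L^3}\lesssim1$. These bounds are invariant under dilations in $x$. By the inequalities of Hardy and Sobolev on each dyadic piece, $J$ is therefore a bounded multiplier for every norm $\|\cdot\|_{1,\mu}$. Consequently,
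\begin{equation}\label{multiplier}
\|(K*V)h\|_{1,\mu}\lesssim T\|h\|_{1,\mu},\qquad K\in\{R_T,R_T',R_T''\}.
\end{equation}
Taking a cutoff function for $h$, we also get $\|K*V\|_{1,\mu}\lesssim T$ for $\mu<0$.

On $[s,1]$, Lemma~\ref{Lem:W} gives $\|U\|_{2,\mu}+\|U_t\|_{1,\mu-1}\lesssim1$ for every $\mu<-1$. In particular, $\||V|^2\|_{1,-17/8}\lesssim1$. We differentiate \eqref{M} in time using
\[
(K*V)_t=K(0)V+K'*V .
\]
This produces the term $2\gamma R_T(0)|V|^2$, which we have just estimated. Every other term of $\cM(U)$ and $\cM(U)_t$ is of one of two kinds. It is either one of the functions $K*V$ in \eqref{multiplier}, or it is a component of $U$, $U_t$, or $K*V$ multiplied by a constant $O(T)$ or by such a function. The factor $U_t$ appears only in $\cM(U)_t$. Hence $\|\cM(U)\|_\dagger\lesssim T$. The multiplier bound depends only on $\sup|K|$, so uniform continuity of the kernels also shows that $\cM(U)\in C^1([s,1];H^1)$.

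By Lemma~\ref{Lem:W}, we further have $\|\cQ(w,\tilde w)\|_\dagger\lesssim|||w|||\;|||\tilde w|||$ and $\|(F,0)\|_\dagger\lesssim\eps$. The estimates for $\cM$ apply to differences as well, and $w-\tilde w$ vanishes for $t<s$. Altogether,
\begin{align*}
\|\cN(w)\|_\dagger&\lesssim\eps+|||w|||^2,\\
\|\cN(w)-\cN(\tilde w)\|_\dagger&\lesssim\big(T+|||w|||+|||\tilde w|||\big)\,|||w-\tilde w||| .
\end{align*}
The vector part of $\cN(w)$ is curl-free, and $\|w^-(-s)\|_{2,-1/4;s}\lesssim\eps$. For small $\eps_1$, Proposition~\ref{Prop:Forward} and the contraction principle thus give a solution $w^s$ of
\[
w_t=\cL w+\bar Aw+\cN(w)\quad\text{on }[s,1],\qquad w(s)=w^-(-s),
\]
with $|||w^s|||\lesssim\eps$. Neither $\eps_1$ nor the constant depends on $s$.

\emph{Step 2: the limit $s\to0$.} Away from the origin, the extended functions $w^s$ are continuous across $t=0$ and $t=s$. Locally in this region, they are uniformly bounded in $L^\infty_tH^2_x\cap W^{1,\infty}_tH^1_x$, and hence equicontinuous. A subsequence converges locally uniformly on $([-1,1]\times\R^3)\setminus\{0\}$ to a continuous function $w$. It equals $w^-$ for $t<0$, and $|w^s|+|w|\lesssim\eps\varrho^{-1/4}$.

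By dominated convergence, $U=\bar U+w$ solves \eqref{system} in the sense of distributions for $t>0$. Since $U$ is localized and $|U|\lesssim|x|^{-1}$, we have $U\in C([-1,1];L^2)$. The terms $\cQ(U,U)$ and $\cM(U)$ are bounded in $L^1(\R^3)$, uniformly in time. The system therefore holds across $t=0$, and $\phi=\phi_0+\int_{-1}^tp\dd s$ is a weak solution. As $|R_T*V|\lesssim T$, statement (a) follows.

\emph{Step 3: uniqueness.} Let $\tilde\phi$ be a second extension as in (b), and let $\tilde U$ be the corresponding solution of \eqref{system}. As in Step~1, $G_T*\nabla\tilde\phi$ is bounded, so $\tilde U-\bar U=O(\varrho^{-1/4})$. The difference $d=U-\tilde U$ vanishes for $t\le0$. For $t>0$ it solves \eqref{linforward} with
\[
|f(t,x)|\lesssim t^{-1/4}|d(t,x)|+\frac1t\int_0^t|d(s,x)|\dd s .
\]
Let $E(t)=\|d(t)\|_{0,-3/10}$. The integrand in $E(t)^2$ has compact support and is $O(|x|^{-29/10})$. Moreover, $d(t)\to0$ in $L^2$ as $t\searrow0$. Hence $E(t)\to0$. The weight $\varrho^{-12/5}$ decreases in $t$, so Lemma~\ref{Lem:Zero}, whose proof does not use the size of the support, yields
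\[
E(t)\lesssim\int_0^ts^{-1/4}\sup_{(0,s]}E\dd s .
\]
Gronwall's inequality gives $d=0$.

\emph{Step 4: the velocity at the focus.} Fix $t\in(0,1]$ and write
\[
\nabla\phi=V+R_T*(V-\bar V)+R_T*\bar V .
\]
The first term is continuous in $x$. So is the second, by dominated convergence, since $|(V-\bar V)(s,x)|\lesssim|s|^{-1/4}$. As $x\to0$, the functions $s\mapsto|x|/(\omega s^2+|x|^2)$ concentrate at $s=0$ with total mass $\pi/\sqrt\omega$. Therefore
\[
(R_T*\bar V)(t,x)=-a\int_{-1}^t\frac{R_T(t-s)\,x}{\omega s^2+|x|^2}\dd s=-\frac{\pi a}{\sqrt\omega}\,R_T(t)\,\frac x{|x|}+o(1).
\]
Undoing the scaling \eqref{scaling} gives the formula in (c). Finally, $R(0)=-c^2/b$, so $R$ has no zero in $[0,T]$ if $\eps_1$ is small.
\end{proof}

Thus the pressure is bounded again immediately after the implosion, but the velocity is no longer continuous. For $T<t\le2T$, the solution therefore lies outside the class of~\cite{NS1}, in which $\nabla\psi(t)\in H^2(\R^3)$. This effect is present even for $g=0$, where $R(t)=-\frac{c^2}be^{-c^2t/b}$.

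\begin{thebibliography}{99}
\bibitem{BDS} P.~Biernat, R.~Donninger, and B.~Sch\"orkhuber, \emph{Hyperboloidal similarity coordinates and a globally stable blowup profile for supercritical wave maps}, Int. Math. Res. Not. (2021).
\bibitem{BCT} P.~Bizo\'n, T.~Chmaj, and Z.~Tabor, \emph{Dispersion and collapse of wave maps}, Nonlinearity, 13 (2000).
\bibitem{BD} T.~Boudjeriou and F.~Dell'Oro, \emph{$L^\infty$ blow-up in the fourth-order Jordan--Moore--Gibson--Thompson equation}, arXiv:2610.33213.
\bibitem{BP} F.~Bucci and L.~Pandolfi, \emph{On the regularity of solutions to the Moore--Gibson--Thompson equation: a perspective via wave equations with memory}, J. Evol. Equ., 20 (2020).
\bibitem{CLPQ} W.~Chen, Y.~Liu, A.~Palmieri, and X.~Qin, \emph{The influence of viscous dissipations on the nonlinear acoustic wave equation with second sound}, preprint, 2022.
\bibitem{PGM} M.~del Pino, O.~Gough, and M.~Musso, \emph{Stable blow-up on a sphere for a quadratic-derivative nonlinear wave equation}, arXiv:2606.22282.
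\bibitem{Don} R.~Donninger, \emph{On stable self-similar blowup for equivariant wave maps}, Comm. Pure Appl. Math., 64 (2011).
\bibitem{EN} K.-J.~Engel and R.~Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.
\bibitem{GV} V.~A.~Galaktionov and J.~L.~V\'azquez, \emph{Continuation of blowup solutions of nonlinear heat equations in several space dimensions}, Comm. Pure Appl. Math., 50 (1997).
\bibitem{GLM} T.~Ghoul, J.~Liu, and N.~Masmoudi, \emph{Blow-up of the one-dimensional wave equation with quadratic spatial derivative nonlinearity}, arXiv:2501.07887.
\bibitem{Gough} O.~Gough, \emph{Stable Type I blow-up for the one-dimensional wave equation with time-derivative nonlinearity}, arXiv:2510.14815.
\bibitem{John} F.~John, \emph{Blow-up for quasilinear wave equations in three space dimensions}, Comm. Pure Appl. Math., 34 (1981).
\bibitem{Jordan} P.~M.~Jordan, \emph{Second-sound phenomena in inviscid, thermally relaxing gases}, Discrete Contin. Dyn. Syst. Ser. B, 19 (2014).
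\bibitem{KK} I.~Kadar and L.~Kehrberger, \emph{A note on exterior stability of isolated singularity formation for nonlinear wave equations}, arXiv:2602.03963.
\bibitem{Kal} B.~Kaltenbacher, \emph{On the Jordan--Moore--Gibson--Thompson equation of nonlinear acoustics}, arXiv:2604.06340.
\bibitem{KLP} B.~Kaltenbacher, I.~Lasiecka, and M.~K.~Pospieszalska, \emph{Well-posedness and exponential decay of the energy in the nonlinear Jordan--Moore--Gibson--Thompson equation arising in high intensity ultrasound}, Math. Models Methods Appl. Sci., 22 (2012).
\bibitem{Kim} J.~Kim, \emph{Self-similar blow up for energy supercritical semilinear wave equation}, arXiv:2211.13699.
\bibitem{LR} J.~Liu and F.~Raees, \emph{Stable self-similar blow-up in nonlinear wave equations with quadratic time-derivative nonlinearities}, arXiv:2511.13504.
\bibitem{MRRS} F.~Merle, P.~Rapha\"el, I.~Rodnianski, and J.~Szeftel, \emph{On the implosion of a compressible fluid II: Singularity formation}, Ann. of Math., 196 (2022).
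\bibitem{NS1} V.~Nikoli\'c and B.~Said-Houari, \emph{On the Jordan--Moore--Gibson--Thompson wave equation in hereditary fluids with quadratic gradient nonlinearity}, arXiv:2005.07245.
\bibitem{NS2} V.~Nikoli\'c and B.~Said-Houari, \emph{Asymptotic behavior of nonlinear sound waves in inviscid media with thermal and molecular relaxation}, arXiv:2012.01142.
\bibitem{NW} V.~Nikoli\'c and M.~Winkler, \emph{$L^\infty$ blow-up in the Jordan--Moore--Gibson--Thompson equation}, Nonlinear Anal. (2024), arXiv:2402.01595.
\bibitem{RS} R.~Racke and B.~Said-Houari, \emph{Global well-posedness of the Cauchy problem for the 3D Jordan--Moore--Gibson--Thompson equation}, Commun. Contemp. Math., 23 (2021).
\bibitem{Speck} J.~Speck, \emph{Stable ODE-type blowup for some quasilinear wave equations with derivative-quadratic nonlinearities}, arXiv:1709.04778.
\end{thebibliography}

\end{document}
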